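# A short proof of the Peng–Wang theorem on chemotaxis with discontinuous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Wang proved global existence and convergence to equilibrium for a one-dimensional parabolic–hyperbolic chemotaxis system with large discontinuous data. We give a short, self-contained proof. It uses no approximate solutions, no compactness, no time weights and no higher-order energy estimates. Its core is a single damped ordinary differential equation whose right-hand side is controlled by the basic energy. The proof also removes one hypothesis, and it gives uniqueness, uniform convergence of both components and an exact law for the jumps. The same argument proves their companion theorem on viscous shocks.

## 1. Introduction

Fix $D,\chi>0$ and consider, for $x\in\mathbb R$ and $t>0$,

$$
u_t-\chi(uv)_x=Du_{xx},\qquad v_t=u_x,\qquad (u,v)|_{t=0}=(u_0,v_0). \tag{1}
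$$

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$, and $\|\cdot\|=\|\cdot\|_2$. We abbreviate $L^p(0,\infty;X)$ to $L^p_tX$. The space $C_0$ consists of the continuous functions on $\mathbb R$ that vanish at infinity, with the supremum norm. Unmarked integrals are over $x\in\mathbb R$.

We perturb a *background* $(U,V)$, which is one of the following:

- the constant state $(1,0)$;
- a viscous shock, that is, a smooth travelling wave $(U,V)(x+x_0-st)$ of (1) with end states $(u_\pm,v_\pm)$, where $u_->u_+>0$, $U'<0$, $s>0$ and $s^2+\chi v_+s=\chi u_-$ (see [6]).

A *solution* on $[0,T]$ is a distributional solution of the Cauchy problem (1) with

$$
u-U\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad v-V\in L^\infty(0,T;L^2).
$$

It is *global* if it is a solution for every $T$.

**Theorem A (constant state).** *Let $u_0\ge0$, $u_0-1\in L^2$ and $v_0\in L^2\cap L^\infty$. Then (1) has a unique global solution. It satisfies*

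$$
u-1\in L^\infty_tL^2\cap C((0,\infty);C_0),\qquad u_x\in L^2_tL^2,\qquad v\in L^\infty_t(L^2\cap L^\infty)\cap L^6_tL^6,
$$

*and*

$$
\|u(t)-1\|_p+\|v(t)\|_p\to0\quad\text{as }t\to\infty,\qquad 2<p\le\infty .
$$

**Theorem B (viscous shock).** *For every viscous shock there is $\varepsilon>0$ with the following property. Suppose that $(u_0,v_0)=(U,V)|_{t=0}+(\phi_0',\psi_0')$, where*

$$
\|\phi_0\|_{H^1}^2+\|\psi_0\|_{H^1}^2\le\varepsilon,\qquad \psi_0'\in L^\infty .
$$

*Then (1) has a unique global solution. It satisfies*

$$
u-U\in L^\infty_tL^2\cap L^2_tH^1\cap C((0,\infty);C_0),\qquad v-V\in L^\infty_t(L^2\cap L^\infty)\cap L^2_tL^2,
$$

*and $\|(u-U)(t)\|_p+\|(v-V)(t)\|_p\to0$ as $t\to\infty$, for $2\le p\le\infty$.*

**Corollary C (jumps).** *In both theorems, for every $t>0$ the function*

$$
x\mapsto v(x,t)-\exp\Big(-\frac\chi D\int_0^tu(x,\tau)\,d\tau\Big)v_0(x)
$$

*has a continuous representative. The exponential factor is continuous, positive and at most $Ce^{-ct}$, with $c>0$. Thus every jump of $v_0$ stays in place and decays exponentially, but never disappears.*

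### Previous results

For data in $H^1$ or smoother, the large-data theory for a constant end state is developed in Guo–Xiao–Zhao–Zhu [4] and Li–Pan–Zhao [7]. Stability of shocks under small regular perturbations is proved in Li–Wang [9] and Jin–Li–Wang [6]. Choi–Kang–Vasseur [2] proved global existence for large $H^1$ perturbations of weak shocks.

For discontinuous data, the best result I know is due to Peng and Wang [11]. Their main theorem, Theorem 2.1, is Theorem A under the additional hypotheses $u_0-1\in L^4$ and $u_0>0$, without uniqueness and without $\|v(t)\|_\infty\to0$. Their Theorem 2.3 is Theorem B with $u_0>0$, again without uniqueness or uniform convergence of $v$. I know of no other proof of either theorem. The two-dimensional small-energy analogue [12] uses the same method.

### What is new

The main contribution is the proof. For the main theorem, both arguments start from the standard entropy inequality, and then compare as follows.

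| Task | Peng–Wang [11] | This paper |
|---|---|---|
| Construct the solution | Mollified data, local $H^3$ theory, Aubin–Lions compactness | One contraction in the energy space |
| Bound $\Vert u-1\Vert$ | Coupled quadratic, cubic and quartic identities | One truncation |
| Bound $\Vert v\Vert_\infty$ and prove convergence | Coupled time-weighted estimates of $u_x,u_t,u_{xt}$, using the time-differentiated system, then estimates of the effective flux | The ODE (9) and Duhamel's formula |
| Prove $v\in L^6_tL^6$ | The same higher-order estimates and an $L^6$ energy estimate | The identity (12) |

The additional conclusions are by-products. Two of them settle points left open in [11]: the uniform convergence of $v$ (Remark 2.2 there) and the persistence of discontinuities. The numerical experiments in [11] suggested that $v$ might become continuous. Corollary C shows that this does not happen if $v_0$ has a jump.

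Several of the tools have precedents.

- The truncation in Section 3 is adapted from Li and Liang's treatment of the temperature in compressible flow [8].
- The unknown in (9) is a smoothed form of $u-v_x$, a quantity used in [2] for $H^1$ solutions on finite time intervals.
- Applying an inverse elliptic operator to obtain a damped equation with a commutator is modelled on the Navier–Stokes work of Lions [10] and Desjardins [3]. It is an integrated form of Hoff's effective flux [5], which [11] uses directly. Exponential decay of jumps is also familiar from Hoff's work.
- Section 5 uses a cross term of Kawashima type [13].
- The multipliers in Section 6 are the standard ones from [6, 9, 11].

No result from these papers is used as a lemma. We need only elementary facts about the linear heat equation.

## 2. Local solutions

Multiplying $x$, $t$ and $v$ by $\sqrt\chi/D$, $\chi/D$ and $\sqrt\chi$, respectively, reduces (1) to the case $D=\chi=1$. We assume this from now on. With $w=u-U$ and $q=v-V$, the system becomes

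$$
w_t=w_{xx}+f_x,\qquad q_t=w_x,\qquad f=Uq+Vw+wq=uq+Vw. \tag{2}
$$

For Theorem A this simply means $w=u-1$, $q=v$ and $f=uv$. We often use

$$
\|h\|_\infty^2\le\|h\|\,\|h_x\|,\qquad h\in H^1. \tag{3}
$$

**The linear equation.** Given $w_0\in L^2$ and $f\in L^2(0,T;L^2)$, the problem $w_t=w_{xx}+f_x$, $w(0)=w_0$, has a unique solution in $L^2(0,T;H^1)$. It lies in $C([0,T];L^2)$ [1, Theorem 10.9] and is given by Duhamel's formula.

If $\beta(0)=\beta'(0)=0$ and $\beta'$ is Lipschitz and piecewise $C^1$, then $\int\beta(w)$ is absolutely continuous in time, and

$$
\frac d{dt}\int\beta(w)=-\int\beta''(w)\,w_x(w_x+f). \tag{4}
$$

This is the usual chain rule. It holds because, under mollification in $x$, $w_t$ converges strongly in $L^2(0,T;H^{-1})$ and $\beta'(w)$ converges weakly in $L^2(0,T;H^1)$. In particular,

$$
\frac d{dt}\|w\|^2+\|w_x\|^2\le\|f\|^2. \tag{5}
$$

**Lemma 1.** *For $w_0,q_0\in L^2$, system (2) has a unique solution on a maximal interval $[0,T^*)$, and $w,q\in C([0,T^*);L^2)$. If $\|w\|+\|q\|$ is bounded on this interval, then $T^*=\infty$.*

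*Proof.* Let $R>\|w_0\|+\|q_0\|$ and $T\le1$. Give $X=C([0,T];L^2)\cap L^2(0,T;H^1)$ the norm

$$
\|w\|_X^2=\sup_{t\le T}\Big(\|w(t)\|^2+\int_0^t\|w_x\|^2d\tau\Big).
$$

For $w\in X$ put $q[w]=q_0+\int_0^tw_x\,d\tau$, and define $f[w]$ as in (2). By Cauchy–Schwarz and (3),

$$
\sup_{t\le T}\|q[w]-q[\tilde w]\|\le\|w-\tilde w\|_X,\qquad \|w\|_{L^2(0,T;L^\infty)}\le T^{1/4}\|w\|_X .
$$

Now $f[w]-f[\tilde w]=(U+w)(q[w]-q[\tilde w])+(V+q[\tilde w])(w-\tilde w)$. So on the ball of radius $2R$ in $X$,

$$
\|f[w]-f[\tilde w]\|_{L^2(0,T;L^2)}\le C(1+R)T^{1/4}\|w-\tilde w\|_X .
$$

Also $\|f[0]\|_{L^2(0,T;L^2)}\le CRT^{1/2}$.

Map $w$ to the solution of the linear equation with data $w_0$ and $f[w]$. By (5), this map is a contraction of the ball into itself for a small $T$ that depends only on $R$ and the background. This gives existence and the continuation criterion.

Any solution has $f\in L^2(0,T;L^2)$, so its first component lies in $X$ and is a fixed point. Applying the contraction estimate on successive short intervals, with $R$ large, gives uniqueness. ∎

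From now on, $C$ may depend on the data and the background, but not on time.

## 3. The energy bound for large data

**Lemma 2.** *Let $(U,V)=(1,0)$, $u_0\ge0$ and $u_0-1,v_0\in L^2$. Then the solution is global, $u\ge0$, and*

$$
w,v\in L^\infty_tL^2,\qquad w_x\in L^2_tL^2 .
$$

*Proof.* We work on $[0,T^*)$.

*Positivity.* Let $n=\min(u,0)$. By (4), (3) and Young's inequality,

$$
\frac12\frac d{dt}\|n\|^2+\|n_x\|^2=-\int nvn_x\le\|v\|\,\|n\|^{1/2}\|n_x\|^{3/2}\le\|n_x\|^2+\|v\|^4\|n\|^2 .
$$

Since $n(0)=0$, Gronwall's inequality gives $n=0$.

*Entropy.* Let $\eta(u)=u\ln u-u+1$, so that $0\le\eta(u)\le(u-1)^2$. For $0<\delta\le1$ define $\eta_\delta$ by

$$
\eta_\delta''(u)=\frac1{|u|+\delta},\qquad \eta_\delta(1)=\eta_\delta'(1)=0 .
$$

Then $0\le\eta_\delta\uparrow\eta$ on $[0,\infty)$ as $\delta\downarrow0$. By (4) and $v_t=u_x$,

$$
\frac d{dt}\int\Big(\eta_\delta(u)+\frac{v^2}2\Big)+\int\frac{u_x^2}{u+\delta}=\int\frac{\delta\,vu_x}{u+\delta}\le\frac12\int\frac{u_x^2}{u+\delta}+\frac\delta2\|v\|^2 .
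$$

Apply Gronwall's inequality and let $\delta\downarrow0$. With $I(t)=\int u_x^2/(u+1)$, we obtain

$$
\int\eta(u(t))+\frac12\|v(t)\|^2+\frac12\int_0^tI\,d\tau\le\|w_0\|^2+\frac12\|v_0\|^2. \tag{6}
$$

*Truncation.* It remains to control the region where $u$ is large. For $u\ge2$ we have $u+1\le C\eta(u)$. Hence, for almost every $t$,

$$
\|(u-2)^+\|_\infty^2\le\Big(\int_{\{u>2\}}|u_x|\Big)^2\le I\int_{\{u>2\}}(u+1)\le CI .
$$

In particular, $u^2\le9(u-2)^2\le CI$ on $\{u>3\}$. For $\rho=(u-3)^+$, formula (4) and Cauchy–Schwarz now give

$$
\frac d{dt}\|\rho\|^2+\|\rho_x\|^2\le\int_{\{u>3\}}u^2v^2\le CI\|v\|^2\le CI .
$$

By (6), $\|\rho(t)\|^2+\int_0^t\|\rho_x\|^2d\tau\le C$. Finally, considering $u\le3$ and $u>3$ separately,

$$
w^2\le C\big(\eta(u)+\rho^2\big),\qquad \|w_x\|^2\le4I+\|\rho_x\|^2 .
$$

This proves the bounds, and Lemma 1 gives $T^*=\infty$. ∎

## 4. From energy bounds to uniform convergence

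This section is the heart of the proof, and it serves both theorems. Set

$$
\gamma(t)=\|w_x\|+\|U_x\|\,\|q\|+\|Vw\|_\infty .
$$

For the constant background, $\gamma$ is just $\|w_x\|$.

Let $K=(1-\partial_x^2)^{-1}$, which is convolution with $k(x)=\frac12e^{-|x|}$. It maps $L^2$ boundedly into $H^2$, and $K\partial_x^2=K-1$. Both $K$ and $K\partial_x$ map $L^2$ boundedly into $C_0$. Both have norm at most $1$ on $L^\infty$, since $\|k\|_1=\|k'\|_1=1$.

**Proposition 3.** *Let $(w,q)$ be a global solution of (2) with $w,q\in L^\infty_tL^2$, $\gamma\in L^2(0,\infty)$ and $q_0\in L^\infty$. Then*

$$
q\in L^\infty_tL^\infty,\qquad w\in C((0,\infty);C_0),\qquad \|w(t)\|_\infty+\|q(t)\|_\infty\to0\quad\text{as }t\to\infty .
$$

*Proof.* **Step 1: a damped ODE.** Define

$$
y=q-Kq+Kw_x .
$$

Since $w$ and $q$ are bounded in $L^2$,

$$
(y-q)(t)\in C_0,\qquad\|(y-q)(t)\|_\infty\le C\qquad(t\ge0). \tag{7}
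$$

Write the first equation of (2) as $w_t=(q_t+f)_x$ and apply $K\partial_x$. This gives $(Kw_x)_t=(K-1)(q_t+f)$, that is,

$$
y_t=Kf-f\qquad\text{in }L^2(0,T;L^2)\text{ for every }T. \tag{8}
$$

Add $uy$ to both sides and use $f=uq+Vw$:

$$
y_t+uy=g,\qquad g=\big[K(uq)-uKq\big]+uKw_x+(K-1)(Vw). \tag{9}
$$

For almost every $t$ we have $w(t)\in H^1$, and then $g(t)\in C_0$. We claim that

$$
\|g(t)\|_\infty\le C\gamma(t).
$$

Indeed, $|u(\xi)-u(x)|\le|\xi-x|^{1/2}\|u_x\|$, so the commutator satisfies

$$
|K(uq)-uKq|(x)\le\|u_x\|\int_{\mathbb R} k(x-\xi)|x-\xi|^{1/2}|q(\xi)|\,d\xi\le C\|u_x\|\,\|q\|\le C\gamma .
$$

For the second term, (3) gives

$$
|uKw_x|\le|UKw_x|+|wKw_x|\le C\|w_x\|+\|w\|_\infty^2\le C\|w_x\| .
$$

The third term is at most $2\|Vw\|_\infty$. This proves the claim.

**Step 2: $y$ decays and $q$ is bounded.** Let $c=\frac12\inf U>0$. By (3),

$$
|w|\le c+c^{-3}\|w\|_\infty^4\le c+C\|w_x\|^2,\qquad\text{so}\qquad u\ge c-C\|w_x\|^2 .
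$$

Since $\|w_x\|^2$ is integrable in time,

$$
E(x,t,\tau):=\exp\Big(-\int_\tau^tu(x,\sigma)\,d\sigma\Big)\le Ce^{-c(t-\tau)}\qquad(0\le\tau\le t). \tag{10}
$$

By (8), $y(x,\cdot)$ is locally absolutely continuous for almost every $x$. Solving (9) gives

$$
y(x,t)=E(x,t,0)\,y(x,0)+\int_0^tE(x,t,\tau)\,g(x,\tau)\,d\tau. \tag{11}
$$

As $y(0)\in L^\infty$ by (7), it follows that

$$
\|y(t)\|_\infty\le Ce^{-ct}+C\int_0^te^{-c(t-\tau)}\gamma(\tau)\,d\tau .
$$

A convolution of two $L^2$ functions is bounded and vanishes at infinity. So $\|y(t)\|_\infty$ is bounded and tends to $0$. By (7), $q\in L^\infty_tL^\infty$.

**Step 3: $w$ is continuous and decays.** We now know that $f=Uq+Vw+wq\in L^\infty_tL^2$. Let $G_\tau$ be the heat kernel, for which $\|\partial_xG_\tau\|=C\tau^{-3/4}$. Duhamel's formula gives

$$
\|w(t)-G_\tau*w(t-\tau)\|_\infty\le C\int_0^\tau\sigma^{-3/4}\|f(t-\sigma)\|\,d\sigma\le C\tau^{1/4}\qquad(0<\tau\le t).
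$$

Each map $t\mapsto G_\tau*w(t-\tau)$ is continuous from $[\tau,\infty)$ into $C_0$. Letting $\tau\downarrow0$ shows that $w\in C((0,\infty);C_0)$.

The same estimate gives $\|w(t)\|_\infty\le\|w(t-\tau)\|_\infty+C\tau^{1/4}$. Averaging over $0<\tau<\delta$,

$$
\|w(t)\|_\infty\le\frac1\delta\int_{t-\delta}^t\|w(\sigma)\|_\infty\,d\sigma+C\delta^{1/4}\qquad(t\ge\delta).
$$

By (3), $\|w\|_\infty\in L^4(0,\infty)$, so the integral tends to $0$ as $t\to\infty$. Since $\delta$ is arbitrary, $\|w(t)\|_\infty\to0$.

**Step 4: $q$ decays.** Let $z=Kq$. Then $q=z-z_{xx}$ and $z_{xx}=Kw_x-y$, so

$$
\|z_{xx}\|_\infty\le\|w\|_\infty+\|y\|_\infty\to0 .
$$

Averaging Taylor's formula over $[x-L,x+L]$ gives

$$
\|z\|_\infty\le L^{-1/2}\|z\|+L^2\|z_{xx}\|_\infty\qquad(L>0).
$$

Here $\|z\|\le C$. Let $t\to\infty$ and then $L\to\infty$. We get $\|z\|_\infty\to0$, and hence $\|q\|_\infty\to0$. ∎

## 5. Proof of Theorem A

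Lemmas 1 and 2, Proposition 3, and interpolation between $L^2$ and $L^\infty$ give every assertion except $v\in L^6_tL^6$.

For that, keep $z=Kv$, so that $v=z-z_{xx}$ and $z_t=Kw_x$. Since $z_x\in H^1(0,T;H^1)$ for every $T$, we may test the first equation of (2) with $z_x$:

$$
\frac d{dt}\int wz_x=-\int\big(w_x+u(z-z_{xx})\big)z_{xx}-\int w_xKw_x .
$$

Integrating the term $uzz_{xx}$ by parts, we obtain

$$
\int u\,(z_x^2+z_{xx}^2)=\frac d{dt}\int wz_x+\int w_x\,(Kw_x+z_{xx}-zz_x). \tag{12}
$$

For large $t$ we have $u\ge\frac12$, and $\|z\|_\infty\le C$ at all times. So for large $t$, Young's inequality gives

$$
\frac14\big(\|z_x\|^2+\|z_{xx}\|^2\big)\le\frac d{dt}\int wz_x+C\|w_x\|^2 .
$$

Both $\int wz_x$ and $\|z\|_{H^2}$ are bounded on $[0,\infty)$. Hence $z_x,z_{xx}\in L^2_tL^2$. Also $z_{xx}=z-v$ is bounded. By (3),

$$
\|v\|_6^6\le C\big(\|z\|_6^6+\|z_{xx}\|_6^6\big)\le C\big(\|z\|^4\|z_x\|^2+\|z_{xx}\|_\infty^4\|z_{xx}\|^2\big),
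$$

and the right-hand side is integrable over $(0,\infty)$. ∎

This completes the proof of the main theorem.

## 6. Proof of Theorem B

Only the energy bound needs a separate argument.

The profile equations are $U''+((s+V)U)'=0$ and $sV'=-U'$. Integrating the first gives

$$
U'+(s+V)U=A,\qquad A=u_+(s+v_+)=\frac{u_+u_-}{s}>0 .
$$

Thus $U'$, $V'$ and $U''$ are bounded. Since $U$ is monotone, $U'\in L^1\cap L^\infty\subset L^2$. The weight $a=1/U$ is increasing in $x$, and it satisfies $a_t=-sa_x$ and

$$
\big(a_x-(s+V)a\big)_x=-A(a^2)_x\le0. \tag{13}
$$

On $[0,T^*)$ define

$$
\phi=\phi_0+\int_0^t(w_x+f)\,d\tau,\qquad\psi=\psi_0+\int_0^tw\,d\tau .
$$

By (2), $\phi_x=w$ and $\psi_x=q$. The functions $\phi,\psi,q$ belong to $H^1(0,T;L^2)$ for $T<T^*$, which justifies the following computations. Put $N=\|wq\|$.

Integrating by parts, and using $\int(\phi q+\psi w)=\int(\phi\psi)_x=0$, we find

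$$
\frac12\frac d{dt}\int(a\phi^2+\psi^2)+\int aw^2=\frac12\int\big(a_x-(s+V)a\big)_x\,\phi^2+\int a\phi wq\le C\|\phi\|N, \tag{14}
$$

where the last step uses (13). Next, $q_t=w_x$ and $\phi_t=w_x+f$ give

$$
\frac d{dt}\int\Big(\frac{q^2}2-\phi q\Big)=\|w\|^2-\int fq\le-\frac{u_+}2\|q\|^2+C\|w\|^2+\|q\|N. \tag{15}
$$

Finally, (5) gives

$$
\frac d{dt}\|w\|^2+\|w_x\|^2\le C\big(\|w\|^2+\|q\|^2+N^2\big). \tag{16}
$$

The constants here depend only on the shock. For a large constant $M$, also depending only on the shock, set

$$
\mathcal E=\frac{M^2}2\int(a\phi^2+\psi^2)+M\int\Big(\frac{q^2}2-\phi q\Big)+\|w\|^2,\qquad \mathcal D=\|w\|_{H^1}^2+\|q\|^2 .
$$

Since $|\phi q|\le\phi^2+q^2/4$, the quantity $\mathcal E$ is comparable to $\|\phi\|_{H^1}^2+\|\psi\|_{H^1}^2$.

Add (14), (15) and (16) with weights $M^2$, $M$ and $1$. For large $M$ the quadratic error terms are absorbed. Using $N\le\|w\|_{H^1}\|q\|$, we get

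$$
\mathcal E'+\mathcal D\le C\big(\mathcal E^{1/2}N+N^2\big)\le C_1\big(\mathcal E^{1/2}+\mathcal E\big)\mathcal D .
$$

Choose $\varepsilon$ so small that $C_1(\mathcal E^{1/2}+\mathcal E)<\frac12$ at $t=0$. While this inequality holds, $\mathcal E$ does not increase, so by continuity it holds on all of $[0,T^*)$. Therefore

$$
\mathcal E(t)+\frac12\int_0^t\mathcal D\,d\tau\le\mathcal E(0).
$$

By Lemma 1 the solution is global. Moreover $w,q\in L^\infty_tL^2$, $w\in L^2_tH^1$ and $q\in L^2_tL^2$. Since $\gamma^2\le C\mathcal D$, Proposition 3 gives the boundedness of $q$, the continuity of $w$, and convergence for $p=\infty$.

For $p=2$, the function $\|w\|^2+\|q\|^2$ is integrable in time. By (16) and $q_t=w_x$, its derivative is at most $C\mathcal D$, which is also integrable. Hence it tends to $0$. Interpolation covers $2<p<\infty$. ∎

## 7. Proof of Corollary C

Since $w\in L^1(0,t;C_0)$, the factor $E(\cdot,t,\tau)$ in (10) is continuous, positive and bounded. Since $g\in L^1(0,t;C_0)$, the integral in (11) belongs to $C_0$. Using (7) at times $0$ and $t$, we conclude that

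$$
q(t)-E(\cdot,t,0)\,q_0\in C_0 .
$$

As $V$ is continuous, so is $v(t)-E(\cdot,t,0)v_0$. The exponential bound is (10). Undoing the rescaling of time produces the factor $\chi/D$. ∎
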